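# Long-Range Dependence in the Euclidean TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bounds on the Euclidean TSP constant come from examining small neighborhoods of random points. We ask how much of the optimal tour such a neighborhood determines. For a Poisson process in any dimension $d\ge2$, we prove that the radius of stabilization $R$ of the traveling salesman problem satisfies $\mathbb P(R\ge r)\ge c\,r^{1-d}$. This holds both for the cost of adding a point and for the two tour edges at a point. The TSP is therefore not exponentially stabilizing, and in the plane $R$ has infinite mean. We also prove a power-law bound when the distant points are random: on the unit torus with intensity $n$, resampling the points outside a fixed disk changes the tour at its center with probability at least $c/n$.

## 1. Introduction

For a finite set $X\subset\mathbb R^d$, let $\mathsf{TSP}(X)$ be the length of the shortest closed walk through $X$. Its growth on random points is described by the theorem of Beardwood et al. (1959).

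**Theorem 1 (BHH Theorem).** *For each $d\ge2$ there is a constant $\beta_d>0$ such that independent uniform points $X_1,X_2,\ldots$ in $[0,1]^d$ satisfy $n^{1/d-1}\,\mathsf{TSP}(\{X_1,\ldots,X_n\})\to\beta_d$ almost surely.*

The value of $\beta_d$ is unknown. Dong and Cao (2026) recently proved $0.6421\le\beta_2\le0.8810$ by integrating over small clusters of points and short blocks of a strip. This raises the question of whether the optimal tour is itself local. If the edges at a point were decided by its neighbors within distance $r$, with an error probability exponentially small in $r$, then local computations would converge rapidly to $\beta_d$. The quantitative limit theory of stabilizing functionals would also become available. We prove that this form of locality fails in every dimension.

Let $B(x,r)$ denote the closed ball. Let $X$ be locally finite and $x\in X$. An *$r$-completion at $x$* is a finite set $Z$ with $Z\cap B(x,r)=X\cap B(x,r)$.

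- The point $x$ is *$r$-stable* if $\mathsf{TSP}(Z)-\mathsf{TSP}(Z\setminus\{x\})$ is the same for all $r$-completions $Z$.
- The point $x$ is *$r$-fixed* if there are two other points $u,v\in X\cap B(x,r)$ such that every $r$-completion has an optimal tour containing $xu$ and $xv$.

Both properties persist when $r$ increases. The first is the strong stabilization of Penrose and Yukich (2001). Let $\mathcal P$ be a unit-intensity Poisson process on $\mathbb R^d$, and define
$$R=\inf\{r>0:\ 0\text{ is $r$-stable or $r$-fixed in }\mathcal P\cup\{0\}\}\in[0,\infty].$$
A lower bound on $R$ thus applies to both notions.

**Theorem 2 (Main result).**

*(i) For every $d\ge2$ there is $c_d>0$ such that*
$$\mathbb P(R\ge r)\ge c_d\,r^{1-d}\qquad\text{for all }r\ge1.\tag{1}$$
*In particular, $\mathbb E[R^{d-1}]=\infty$.*

*(ii) Let $\mathcal P_n$ be a Poisson process of intensity $n$ on the flat torus $\mathbb R^2/\mathbb Z^2$. Obtain $\mathcal P_n'$ by independently resampling it outside $B(0,1/100)$. Let $\delta_n$ be the probability that $0$ has different pairs of neighbors in the optimal tours of $\mathcal P_n\cup\{0\}$ and $\mathcal P_n'\cup\{0\}$. There is $c>0$ such that*
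$$\delta_n\ge c/n\qquad\text{for all large }n.\tag{2}$$

By (1), any valid rule that fixes tour edges by inspecting balls of radius $r$ leaves at least a constant times $r^{1-d}$ of the points undecided, however much computation it uses. Part (ii) shows that distant points have a power-law effect even when no adversary chooses them. We do not determine $\beta_d$ or improve its numerical bounds, and we do not decide whether $R$ is almost surely finite.

For (1), we compare the optimal tour of a wide slab with a Hamiltonian path joining its two faces. By parity, the two differ along a chain of edges that crosses the slab. We choose the path so that, inside each typical ball, it agrees with a nearly optimal tour of some completion. The chain is then confined to points that are not determined locally, and it contains of order $r$ such points per distance $r$.

For (2), we show that if $n\delta_n$ were small, a local rule would reproduce the whole tour. Such a rule cannot distinguish a Poisson sample from a periodic one. On a periodic sample, however, it must draw an even number of closed curves.

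Section 2 discusses earlier work. Sections 3 and 4 prove (1) and (2), respectively.

## 2. Literature Review

Steele (1997) and Yukich (1998) present the first-order theory of Euclidean functionals. The bounds of Beardwood et al. (1959) on $\beta_2$ were improved by Steinerberger (2015), Gaudio and Jaillet (2020), Gaudio and Guan (2026), and Dong and Cao (2026), among others. For the minimum spanning tree, Avram and Bertsimas (1992) expressed the corresponding constant exactly as a series over finite clusters.

Stabilization originates in the work of Kesten and Lee (1996) on spanning trees and was developed by Penrose and Yukich (2001). Exponential stabilization is a standard hypothesis for finer limit theorems; see Baryshnikov et al. (2008). Su (2026) proved a central limit theorem for the planar TSP by a method that avoids stabilization. Jacobsen et al. (2004) argued, with numerical support, that the planar tour has the power-law correlations of a critical system. Local rules for eliminating and fixing edges are studied by Hougardy and Schroeder (2014), Zhong (2018), and Cook et al. (2023). To our knowledge, no polynomial lower bound on the tail of the radius of stabilization of the TSP was previously known.

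Several of our ingredients have precedents. Holroyd et al. (2009) used parity to force heavy tails for matchings on the line. Forcing a tour along dense chains of points is familiar from hardness proofs (Papadimitriou 1977). The tree-and-matching step in Lemma 2 follows Christofides' heuristic and its rural postman version (Frederickson 1979). The comparison with a periodic input in Section 4 resembles the covering argument of Angluin (1980).

## 3. Derivation of the Tail Bound

Section 3.1 shows that a locally determined point penalizes every wrong choice of edges. Section 3.2 constructs the path and its completions. Section 3.3 controls long edges, and Section 3.4 proves (1). Constants $c,C>0$ depend only on $d$, and $\ell(\cdot)$ denotes total edge length. We identify tours and paths with their edge sets.

### 3.1. Preliminaries

**Definition 1.** Fix $r>0$. For $x\in X$ and a pair $\{u,v\}$ of other points of $X\cap B(x,r)$, let
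$$g(x;u,v)=\inf\{\ell(Q)-\mathsf{TSP}(Z)\},$$
where $Z$ ranges over the $(r+1)$-completions at $x$, and $Q$ over the tours of $Z$ containing $xu$ and $xv$. The point $x$ is *$r$-rigid* if at most one pair has $g(x;u,v)=0$.

By continuity, it suffices in all these definitions to consider completions whose points outside the ball are rational. Hence the notions are measurable.

**Lemma 1.** *Fix $r>0$. Almost surely, if $0$ is $r$-stable or $r$-fixed in $\mathcal P\cup\{0\}$, then it is $r$-rigid.*

*Proof.* By stationarity and Fubini's theorem, it suffices to fix a locally finite set $\omega$ and prove the implication for almost every $x$, in the configuration $\omega\cup\{x\}$.

Let $S_0$ be the set of $y\notin\omega$ that are $r$-stable in $\omega\cup\{y\}$. Let $S_{uv}$ be the set of those that are $r$-fixed with the pair $\{u,v\}\subset\omega$. Write $h_{uv}(y)=\|y-u\|+\|y-v\|$.

Let $S$ be one of these countably many sets, and let $x\in S$. There is a Lipschitz function $\Phi$ such that every finite $Y$ agreeing with $\omega$ on $B(x,r+1)$ satisfies
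$$\mathsf{TSP}(Y\cup\{y\})-\mathsf{TSP}(Y\cup\{x\})=\Phi(y)-\Phi(x),\qquad y\in S\cap B(x,1).\tag{3}$$
Indeed, $Y\cup\{y\}$ is an $r$-completion at $y$. If $S=S_0$, take $\Phi(y)=\mathsf{TSP}((\omega\cap B(0,j))\cup\{y\})$ for an integer $j\ge\|x\|+r+1$. If $S=S_{uv}$, take $\Phi=h_{uv}$, because $\mathsf{TSP}(Y\cup\{y\})-h_{uv}(y)$ is then the length of the shortest Hamiltonian path of $Y$ from $u$ to $v$.

Almost every $x\in S$ is a Lebesgue density point of $S$ at which all these countably many functions $\Phi$ are differentiable. We may also assume that the vectors $\nabla h_{uv}(x)$ are distinct for distinct pairs. To see this, note that the difference of two such gradients is real analytic off a finite set. It is not identically zero, since it has no limit at a point belonging to exactly one of the pairs.

Now let $\{u,v\}$ be any pair with $g(x;u,v)=0$. Take $Z$ and $Q$ as in Definition 1, and move $x$ to $y\in S\cap B(x,1)$ in $Q$. By (3) with $Y=Z\setminus\{x\}$,
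$$\Phi(y)-\Phi(x)\le h_{uv}(y)-h_{uv}(x)+\ell(Q)-\mathsf{TSP}(Z).$$
Taking the infimum shows that $x$ maximizes $\Phi-h_{uv}$ over $S\cap B(x,1)$. As $x$ is a density point, $\nabla h_{uv}(x)=\nabla\Phi(x)$. At most one pair satisfies this equation. ∎

We also need a standard counting bound. Two sites of $\mathbb Z^d$ are adjacent if their sup-distance is one.

**Lemma 2.** *For every integer $s\ge1$ there is $p_s>0$ with the following property. Suppose that each site is marked with probability at most $p_s$, and that the marks are independent on any family of sites with pairwise sup-distances greater than $s$. Then, with probability at least $1-e^{-j}$, every connected set of $j$ sites containing a given site has fewer than $j/2$ marks.*

*Proof.* There are at most $C^j$ such connected sets, each with $2^j$ subsets. A subset of size at least $j/2$ contains at least $j/(2(2s+1)^d)$ sites with independent marks. The union bound gives the claim for small $p_s$. ∎

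We apply the lemma to the closed cubes of a grid. A curve of diameter at least $j\lambda\sqrt d$ meets at least $j$ cubes of a grid of side $\lambda$. The cubes it meets form a connected family, so we can select a connected subfamily of exactly $j$ cubes containing any prescribed one.

### 3.2. Path construction

For a large integer $M$, set
$$D=[-M,M]\times[-M^3,M^3]^{d-1},\qquad a=(-M,0,\ldots,0),\qquad b=(M,0,\ldots,0).$$
Let $V=(\mathcal P\cap D)\cup\{a,b\}$. Almost surely, no Poisson point lies on $\partial D$ and no three points of $V$ are collinear. We assume $|V|\ge4$, which holds with probability tending to one. Let $T$ be an optimal tour of $V$.

**Definition 2.** A *route* is a tour of $V$ or a Hamiltonian path of $V$ from $a$ to $b$. A route $P$ is *$(K,\gamma)$-optimal* if $\ell(P')\ge\ell(P)-\gamma$ for every route $P'$ of the same kind with $|P\setminus P'|\le K$.

The shortest path from $a$ to $b$ might differ from $T$ only near $\partial D$. To prevent this, we limit the number of changed edges.

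Fix an integer $K\ge3$ and $\gamma>0$. For $k\ge4$, let $f(k)$ be the least length of a Hamiltonian path $P$ from $a$ to $b$ with $|T\setminus P|\le k$. Following $T$ from $a$ back to $a$, continuing to $b$, and shortcutting repeated visits gives $f(4)\le\ell(T)+2M$. Closing a path by the edge $ab$ gives $f(k)\ge\ell(T)-2M$. Hence
$$f(k+K)\ge f(k)-\gamma\qquad\text{for some }k\le4+4MK/\gamma.$$
A path $P$ attaining this $f(k)$ satisfies
$$P\text{ is $(K,\gamma)$-optimal},\qquad |P\triangle T|\le8+8MK/\gamma.\tag{4}$$

The next lemma turns such a path into a nearly optimal tour by adding points only outside a given ball.

**Lemma 3.** *Let $P$ be a Hamiltonian path of $V$ from $a$ to $b$. Let $B$ be a closed ball in the interior of $D$ that meets exactly $m\ge1$ edges of $P$. If $P$ is $(9m,\gamma)$-optimal, then there are a finite set $Z$ with $Z\cap B=V\cap B$ and a tour $Q$ of $Z$ containing these $m$ edges such that*
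$$\ell(Q)\le\mathsf{TSP}(Z)+2\gamma.$$

*Proof.* Put $\Lambda=\ell(P)+\gamma$. Join $b$ to $a$ by a simple polygonal arc $H$ that meets $D$ only at its ends. Choose $H$ so that its points within distance $\Lambda$ of $D$ form two segments, perpendicular to the faces of $D$ at $a$ and $b$. Delete the $m$ edges meeting $B$ from the cycle $P\cup H$. The resulting graph $\Gamma$ has $m$ components, counting isolated vertices. Geometric crossings do not count as connections.

We first define $Z$. Choose finitely many disjoint closed segments $I_i$, each in the interior of an edge of $\Gamma$, with total length at least $\ell(\Gamma)-\gamma/4$. There is $\sigma>0$ such that each $I_i$ is at distance at least $\sigma$ from the other segments and from the vertices of $\Gamma$. Divide the $I_i$ into pieces of length at most $\delta$, and insert the endpoints of all pieces into $\Gamma$ as vertices.

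Let $Z$ be the new vertex set of $\Gamma$, so that $Z\cap B=V\cap B$. Restoring the $m$ deleted edges gives a tour $Q$ of $Z$ with $\ell(Q)=\ell(P)+\ell(H)$.

Next we make an optimal tour of $Z$ contain $\Gamma$. Replace each of its edges having both ends in one $I_i$ by the pieces between those ends. This preserves length, connectivity, and even degrees. If $t$ pieces of $I_i$ are unused, they split its vertices into $t+1$ groups. By connectivity, each group is incident to an edge leaving $I_i$. Such edges have length at least $\sigma$, so at most $2\ell(Q)/\sigma$ pieces are unused in total.

For small $\delta$, the unused edges of $\Gamma$ therefore have total length at most
$$\gamma/4+2\delta\,\ell(Q)/\sigma\le\gamma/2.$$
Add two copies of each. We obtain a connected Eulerian multigraph $\Gamma+E$ on $Z$ with
$$\ell(\Gamma)+\ell(E)\le\mathsf{TSP}(Z)+\gamma.\tag{5}$$
Since $\mathsf{TSP}(Z)\le\ell(Q)\le\ell(\Gamma)+\ell(P)$, we have $\ell(E)\le\Lambda$.

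We now reduce $E$ to a bounded number of edges. Choose a set $F\subseteq E$ of $m-1$ edges that connects the components of $\Gamma$. The odd vertices of $E\setminus F$ are those of $\Gamma+F$, and $E\setminus F$ contains edge-disjoint paths pairing them. Replace each path by one straight edge, and let $E'$ consist of these edges and $F$. Then $\Gamma+E'$ is connected and Eulerian, and $\ell(E')\le\ell(E)$. Every endpoint of $E'$ is an endpoint of an edge of $F$ or of a deleted edge. Hence $E'$ has at most $4m$ distinct endpoints.

The arc $H$ lies in one component of $\Gamma$, so each edge of $F$ has an endpoint in $D$. All endpoints of $E'$ are thus within distance $\Lambda$ of $D$. Those outside $D$ lie on the two perpendicular segments. They have degree two in $\Gamma$ and hence even degree in $E'$.

Apply the nearest-point projection onto $D$ to the endpoints of $E'$, and discard loops. This moves the outside endpoints to $a$ or $b$. It preserves connectivity and even degrees, and it increases no length.

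Now delete the edges and interior vertices of $H$. The remaining multigraph has exactly two odd vertices, $a$ and $b$, which must lie in the same component. Every component contains one of them, so the multigraph is connected. Shortcut an Euler trail from $a$ to $b$ to a Hamiltonian path $P'$ of $V$. By (5),
$$\ell(P')\le\mathsf{TSP}(Z)+\gamma-\ell(H).$$

Consider an undeleted edge of $P$ none of whose vertices, including the inserted ones, is an endpoint of $E'$. Each of these vertices occurs once in the trail, so the edge belongs to $P'$. Each endpoint of $E'$ affects at most two edges of $P$, and therefore $|P\setminus P'|\le m+8m$. It follows that $\ell(P)\le\ell(P')+\gamma$, which proves the lemma. ∎

### 3.3. Long edges

To obtain the exponent $d-1$, we must show that a chain of route edges has many vertices. We use a pattern that long edges cannot cross. Put $\varepsilon=1/(100d)$ and $\theta=\varepsilon\sqrt d$.

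**Definition 3.** A closed cube of the grid $\varepsilon\mathbb Z^d$ with center $z$ is a *trap* if $\mathcal P\cap B(z,2)$ consists of exactly three points, all in the cube, with mutual distances in $[0.8\varepsilon,\varepsilon]$. A segment is *clear* if it meets no trap.

Each cube is a trap with the same positive probability.

**Lemma 4.** *Let $\gamma\le\varepsilon/2$, and let $pq$ be an edge of a $(3,\gamma)$-optimal route. A point $w$ of $pq$ at distance at least $3$ from each of $p,q,a,b$ lies in no trap.*

*Proof.* Suppose that $w$ lies in a trap. Since $w$ is interior to $D$ and $D$ is a union of grid cubes, the three points of the trap belong to $V$. All other points of $V$ are at distance greater than one from the cube. Orient the route.

If only one of the three points has its successor outside the trap, they are visited consecutively. Removing the middle point saves at least $0.6\varepsilon$. This point is within $\theta$ of the line $pq$, and its projection onto the line is at distance at least $2$ from both $p$ and $q$. Inserting it into $pq$ thus costs at most $\theta^2/2=\varepsilon/200$. The move changes three edges and gains more than $\gamma$, a contradiction.

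Otherwise, two edges leave the trap. Together with $pq$, they give three directed edges $p_iq_i$, each containing a point $w_i$ of the cube with $\|q_i-w_i\|\ge1$. Among three unit vectors, two are at distance at most $\sqrt3$. Let these be the directions of the first two edges. Then
$$\|q_1-q_2\|\le\|q_1-w_1\|+\|q_2-w_2\|-2+\sqrt3+\theta,$$
$$\|p_1-p_2\|\le\|p_1-w_1\|+\|p_2-w_2\|+\theta.$$
The 2-opt move replacing $p_1q_1,p_2q_2$ by $p_1p_2,q_1q_2$ gives a route of the same kind. It gains at least $2-\sqrt3-2\theta>\gamma$, again a contradiction. ∎

**Lemma 5.** *The probability that some clear segment of length $t$ meets a given unit cube is at most $Ce^{-ct}$.*

*Proof.* We may assume that $t$ is large. Up to a factor $d$, we may also assume that the segment has its largest extent in the first coordinate. It then meets $j=\lfloor t/(5\sqrt d)\rfloor$ consecutive hyperplanes of the family $x_1\in5\mathbb Z+\varepsilon/2$. There are $O(t)$ choices for the first hyperplane.

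At the $i$th intersection, each remaining coordinate has the form $\xi+i\zeta$, where $|\zeta|\le5$ and $\xi$ lies in a fixed interval of length $2t+1$. The conditions $\xi+i\zeta\in\varepsilon\mathbb Z$, for $0\le i<j$, define $O(t^2)$ lines in this parameter rectangle. Hence the sequence $(\lfloor(\xi+i\zeta)/\varepsilon\rfloor)_{i<j}$ takes $O(t^4)$ values.

There are therefore polynomially many possible lists of $j$ grid cubes at the intersections. The centers in a list are at least $5$ apart, so its cubes are traps independently. The union bound completes the proof. ∎

By Lemma 5, we can fix $\lambda\ge3$ such that a cube of side $\lambda$ meets a clear segment of length $\lambda$ with probability at most $p_5$. Call such a cube of the grid $\lambda\mathbb Z^d$ *open*. This event depends only on the points within distance $2\lambda$ of the cube, so Lemma 2 applies with $s=5$.

**Definition 4.** For large $r$, let $j_r=\lfloor r/(2\lambda\sqrt d)\rfloor$. A point $w\in\mathbb R^d$ is *regular* if every connected family of $j_r$ cubes of this grid, one of which contains $w$, has fewer than $j_r/2$ open cubes.

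**Lemma 6.** *There is $c_0>0$ such that the following holds for large $r$. Let $W$ be a path from $a$ to $b$, each edge of which belongs to some $(3,\gamma)$-optimal route with $\gamma\le\varepsilon/2$. If $w$ is a regular point on $W$ and $a,b\notin B(w,r)$, then $B(w,r)$ contains at least $c_0r$ vertices of $W$.*

*Proof.* Choose a connected family of $j_r$ cubes met by $W$, one of which contains $w$. Their union lies in $B(w,r/2)$, and more than half of them are not open.

Take a point of $W$ in a cube that is not open. If both ends of its edge were farther than $\lambda+3$ from it, Lemma 4 would give a clear segment of length $\lambda$ meeting the cube. Hence a vertex of $W$ lies within $2\lambda$ of the cube. Each vertex serves at most $6^d$ cubes, so $B(w,r)$ contains at least $j_r/(2\cdot6^d)$ vertices. ∎

### 3.4. The tail bound

*Proof of Theorem 2(i).* Let $c_1=c_0p_9/(4\cdot3^d)$. Fix $r$ sufficiently large in terms of $d$, and suppose that
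$$\mathbb P(R\ge r)<c_1r^{1-d}.\tag{6}$$
For $\gamma\in(0,\varepsilon/2]$ and a positive integer $N$, call a point $x$ of the process *good* if the following conditions hold:

1. At most one pair $\{u,v\}$ has $g(x;u,v)\le2\gamma$.
2. The ball $B(x,3r)$ contains at most $N$ points.
3. No clear segment of length $r/4$ meets $B(x,2r)$.

Otherwise call $x$ *bad*. Goodness depends only on the points in $B(x,3r)$.

By Lemma 1, (6), and the Mecke equation (Last and Penrose 2018, Theorem 4.1), the points that are not $r$-rigid have intensity less than $c_1r^{1-d}$. Each point has finitely many pairs, so as $\gamma\downarrow0$ the intensity of points failing the first condition decreases to this value. The intensity of points failing the second condition tends to zero as $N\to\infty$.

For the third condition, Lemma 5 bounds the probability of a failure anywhere in a given unit cube by $Cr^de^{-cr}$. By the Cauchy–Schwarz inequality, the expected number of failing points in that cube is also exponentially small in $r$. We can therefore fix $\gamma$ and $N$ so that bad points have intensity at most $2c_1r^{1-d}$.

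Mark a cube of the grid $r\mathbb Z^d$ if it contains a point of $\mathbb R^d$ that is not regular, or if at least $c_0r$ bad points lie within distance $r$ of it. By Lemma 2 and Markov's inequality, the probability of a mark is at most
$$Cr^de^{-j_r}+\frac{(3r)^d\cdot2c_1r^{1-d}}{c_0r}\le p_9.$$
A mark depends only on the points within distance $4r$ of its cube, so Lemma 2 applies with $s=9$.

Keep $r,\gamma,N$ fixed and let $M\to\infty$. The volume of $D$ is polynomial in $M$. By Lemmas 2 and 5, both of the following hold with probability tending to one:

- No clear segment of length $M/4$ meets $D$.
- No connected family of $\lfloor M/(r\sqrt d)\rfloor$ marked cubes meets $D$.

Fix such a realization, and take the path $P$ in (4) with $K=9N$. Both $P$ and $T$ are $(3,\gamma)$-optimal.

We claim that $P$ and $T$ have the same edges at every good point $x$ for which $B(x,3r)$ lies in the interior of $D$. Suppose that an edge of either route meets $B(x,r+1)$ and is longer than $r$. Start at a point of the edge in this ball and move toward the farther endpoint. By Lemma 4, the part between distances $3$ and $3+r/4$ is clear, contrary to the third condition. Hence all edges meeting $B(x,r+1)$ have length at most $r$.

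In particular, the neighbors of $x$ in both routes lie in $B(x,r)$. By the second condition, at most $N$ edges of $P$ meet $B(x,r+1)$. Lemma 3 then shows that the pair of neighbors of $x$ in $P$ has $g\le2\gamma$. Since $V$ is an $(r+1)$-completion at $x$, the pair of neighbors in $T$ has $g=0$. The first condition forces the two pairs to coincide, which proves the claim.

The only odd vertices of $P\triangle T$ are $a$ and $b$. Hence $P\triangle T$ contains a path $W$ from $a$ to $b$. Every edge of $W$ has length at most $M$. Otherwise, removing its points within distance $3$ of its endpoints and of $a,b$ would leave a segment of length $M/4$, which would be clear by Lemma 4. By (4), we obtain $\ell(W)=O(M^2)$, where the constant depends only on $N$ and $\gamma$.

For large $M$, the path $W$ therefore stays within distance $M^3/2$ of $a$. It contains an arc joining the hyperplanes $x_1=\pm M/2$ that stays at distance at least $M/2$ from $\partial D$. This arc has diameter at least $M$, so it contains a point $w$ of an unmarked cube.

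By Lemma 6, at least $c_0r$ vertices of $W$ lie in $B(w,r)$. Fewer than $c_0r$ of them are bad, so one is good. This vertex is incident to an edge of $P\triangle T$, contradicting the claim.

Thus (6) fails for all large $r$. By monotonicity, decreasing the constant gives (1) for all $r\ge1$. Finally,
$$\mathbb E[R^{d-1}]\ge(d-1)\int_1^\infty r^{d-2}\,\mathbb P(R\ge r)\,dr=\infty.\qquad∎$$

## 4. Derivation of the Resampling Bound

We now work on the unit torus, where edges are shortest geodesic segments. Put $\rho=1/100$. Samples with fewer than three points have exponentially small probability, and we absorb them into the $o(1)$ term below. For other samples, the optimal tour is almost surely unique. It is a simple closed curve, since a 2-opt move would shorten it at a crossing.

### 4.1. Predictor construction

Condition on $\mathcal P_n\cap B(0,\rho)$. Suppose that some pair of points in this disk has conditional probability greater than $1/2$ of being the neighbors of $0$ in the optimal tour of $\mathcal P_n\cup\{0\}$. We then *predict* that pair. Otherwise we make no prediction.

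By translation, this rule applies to every point of any finite configuration $X$. Let $G(X)$ be the simple graph that joins each point to its predicted neighbors. Its edges have length at most $\rho$.

**Lemma 7.** *Let $\alpha$ be the probability that the rule fails to predict the correct neighbors of some point of $\mathcal P_n$, or that $|\mathcal P_n|<3$. Then $\alpha\le2n\delta_n+o(1)$.*

*Proof.* Let $\pi_i$ be the conditional probabilities of the pairs in the disk, and let $\pi_*$ be their maximum, or zero if there is no pair. The processes $\mathcal P_n$ and $\mathcal P_n'$ are conditionally independent, and they almost surely share no point outside the disk. Their pairs at $0$ therefore agree with conditional probability $\sum_i\pi_i^2\le\pi_*$.

The conditional probability of a wrong or missing prediction is $1-\pi_*$ if $\pi_*>1/2$, and one otherwise. In both cases it is at most $2(1-\pi_*)$. Taking expectations and applying the Mecke equation proves the bound. ∎

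Divide the torus into $k=10^4$ squares $U_1,\ldots,U_k$ of side $\rho$.

**Definition 5.** A configuration $X$ is *valid in $U_i$* if every point of $X\cap U_i$ has degree two in $G(X)$, and no two edges meet in $U_i$ except at a common endpoint. It is *valid* if this holds for all $i$. In that case $G(X)$ is a union of disjoint simple closed curves, whose number we denote by $\nu(X)$. A valid configuration is *separating* if $G(X)$ is zero in homology modulo two.

Validity in $U_i$ depends only on the points within distance $2\rho$ of $U_i$. A valid configuration is separating exactly when the complementary regions can be colored black and white, with different colors on the two sides of each curve.

**Lemma 8.** *If $X$ is valid and invariant under translation by $(1/2,0)$ and $(0,1/2)$, then $X$ is separating and $\nu(X)$ is even.*

*Proof.* The graph $G(X)$ has the same invariance. It therefore crosses a generic horizontal circle and a generic vertical circle an even number of times, so $X$ is separating.

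Disjoint noncontractible simple closed curves on the torus have the same primitive homology class up to sign. This class is nonzero modulo two, so their number is even.

Translation by $(1/2,0)$ is an involution on the contractible curves. It fixes none of them, because a bounded lift to the plane cannot be invariant under a nonzero translation. Their number is also even. ∎

### 4.2. The resampling bound

*Proof of Theorem 2(ii).* Independently of $\mathcal P_n$, sample a Poisson process of intensity $n$ on $[0,1/2)^2$ and extend it periodically to a configuration $\mathcal P^*$. For $0\le i\le k$, let $Y_i$ agree with $\mathcal P^*$ on $U_1\cup\cdots\cup U_i$ and with $\mathcal P_n$ elsewhere. Thus $Y_0=\mathcal P_n$ and $Y_k=\mathcal P^*$.

A disk of radius $1/5$ contains no two locations that differ by a period of $\mathcal P^*$. Hence the restriction of each $Y_i$ to such a disk is a Poisson process of intensity $n$. Since validity in a square is a local event, all the $Y_i$ are valid with probability at least $1-k(k+1)\alpha$.

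Let $\Delta_i$ be the closed disk of radius $4\rho$ concentric with $U_i$. Every edge belonging to exactly one of $G(Y_{i-1})$ and $G(Y_i)$ lies in the interior of $\Delta_i$. When both configurations are valid, their graphs therefore have the same homology class modulo two. Applying Lemma 8 to $Y_k$, we obtain
$$\mathbb P(Y_0,\ldots,Y_k\text{ are all valid and separating})\ge1-C\alpha.\tag{7}$$

We next show that the parity of $\nu(Y_i)-\nu(Y_{i-1})$ can be read inside $\Delta_i$. On the event in (7), color both pictures so that a prescribed point of $\partial\Delta_i$ is black. This point almost surely lies on no edge. The two closed black regions $\Omega$ and $\Omega'$ then agree outside the interior of $\Delta_i$.

The Euler characteristic $\chi$ of a compact orientable surface has the same parity as its number of boundary curves. By additivity of $\chi$,
$$\nu(Y_{i-1})-\nu(Y_i)\equiv\chi(\Omega)-\chi(\Omega')=\chi(\Omega\cap\Delta_i)-\chi(\Omega'\cap\Delta_i)\pmod2.\tag{8}$$
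Let $A_i$ be the event that the two pictures in $\Delta_i$ admit such colorings and that the right-hand side of (8) is odd. It depends only on the points of the two configurations within distance $6\rho$ of the center of $U_i$.

In that region, $(Y_{i-1},Y_i)$ has the same law as $(\mathcal P_n,\widetilde{\mathcal P}_n)$, where $\widetilde{\mathcal P}_n$ is obtained by resampling $\mathcal P_n$ in $U_i$. Each member of the latter pair is a Poisson process on the whole torus. By (7) and the definition of $\alpha$, with probability at least $1-C\alpha$ both are valid and separating and have $\nu=1$. Identity (8), applied to this pair, then makes the right-hand side even. Hence $\mathbb P(A_i)\le C\alpha$.

Summing over the fixed number of squares, we find that with probability at least $1-C\alpha$ all the $Y_i$ are valid and
$$\nu(Y_k)\equiv\nu(Y_0)=1\pmod2.$$
By Lemma 8, this event is empty. Therefore $\alpha\ge1/C$, and Lemma 7 gives (2). ∎

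## 5. Conclusion

The optimal Euclidean tour depends on distant points with at least power-law probability. Its radius of stabilization has infinite moment of order $d-1$ in every dimension $d\ge2$, so limit theorems that assume an exponential tail for this radius do not apply to it. On the two-dimensional torus, a power-law lower bound also holds under independent resampling.

We do not know whether the exponent $d-1$ is sharp, whether $R$ is almost surely finite, or whether the resampling bound holds in the square. Our results concern edges and insertion costs. They do not exclude fast approximations of $\beta_d$ that leave these quantities undetermined.

## References

Angluin D (1980) Local and global properties in networks of processors. *Proc. 12th ACM STOC*, 82–93.

Avram F, Bertsimas D (1992) The minimum spanning tree constant in geometrical probability and under the independent model: A unified approach. *Ann. Appl. Probab.* 2:113–130.

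Baryshnikov Y, Eichelsbacher P, Schreiber T, Yukich JE (2008) Moderate deviations for some point measures in geometric probability. *Ann. Inst. H. Poincaré Probab. Statist.* 44. arXiv:math/0603022.

Beardwood J, Halton JH, Hammersley JM (1959) The shortest path through many points. *Proc. Cambridge Philos. Soc.* 55:299–327.

Cook W, Helsgaun K, Hougardy S, Schroeder RT (2023) Local elimination in the traveling salesman problem. arXiv:2307.07054.

Dong Z, Cao J (2026) New bounds for the Euclidean TSP constant. arXiv:2610.02809.

Frederickson GN (1979) Approximation algorithms for some postman problems. *J. ACM* 26:538–554.

Gaudio J, Guan CK (2026) An improved upper bound for the Euclidean TSP constant using band crossovers. arXiv:2602.11250.

Gaudio J, Jaillet P (2020) An improved lower bound for the traveling salesman constant. *Oper. Res. Lett.* 48:67–70.

Holroyd AE, Pemantle R, Peres Y, Schramm O (2009) Poisson matching. *Ann. Inst. H. Poincaré Probab. Statist.* 45:266–287.

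Hougardy S, Schroeder RT (2014) Edge elimination in TSP instances. arXiv:1402.7301.

Jacobsen JL, Read N, Saleur H (2004) Traveling salesman problem, conformal invariance, and dense polymers. *Phys. Rev. Lett.* 93:038701.

Kesten H, Lee S (1996) The central limit theorem for weighted minimal spanning trees on random points. *Ann. Appl. Probab.* 6:495–527.

Last G, Penrose M (2018) *Lectures on the Poisson Process*. Cambridge University Press.

Papadimitriou CH (1977) The Euclidean travelling salesman problem is NP-complete. *Theoret. Comput. Sci.* 4:237–244.

Penrose MD, Yukich JE (2001) Central limit theorems for some graphs in computational geometry. *Ann. Appl. Probab.* 11:1005–1041.

Steele JM (1997) *Probability Theory and Combinatorial Optimization*. SIAM.

Steinerberger S (2015) New bounds for the traveling salesman constant. *Adv. Appl. Probab.* 47:27–36.

Su Z-Y (2026) A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.

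Yukich JE (1998) *Probability Theory of Classical Euclidean Optimization Problems*. Springer.

Zhong X (2018) Probabilistic analysis of edge elimination for Euclidean TSP. arXiv:1809.10469.

*Correction to a cross-reference: the tree-and-matching step credited in Section 2 appears in Lemma 3, not Lemma 2.*
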